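\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,enumitem,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
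\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Analytic variation of the Loewner driving function and a global chart on the Weil--Petersson Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ and $a$ be the driving function and the capacity function of a parametrized Jordan curve of finite Loewner energy. We show that the half-density $\dot\lambda/\sqrt{\dot a}\in L^2(\R)$ varies real-analytically under all quasiconformal deformations whose Beltrami coefficient is square-integrable for the hyperbolic metric, and we compute its first variation. The coefficient may be supported up to the curve, on both sides. As an application, we prove that this half-density is a real-analytic diffeomorphism from the Weil--Petersson Teichm\"uller space onto $L^2(\R)$. In this chart, the universal Liouville action is a constant multiple of the squared norm.
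\end{abstract}

\section{Introduction}

Loewner's method \cite{Loewner} describes a planar slit by one real function, the driving function, which records the position of the tip once the slit has been mapped out. The Dirichlet energy of the driving function of a Jordan curve is its Loewner energy \cite{RW}. Wang \cite{W2} proved that this energy is $1/\pi$ times the universal Liouville action of Takhtajan and Teo \cite{TT}, a K\"ahler potential on the Weil--Petersson Teichm\"uller space $T_0(1)$. Curves of finite energy are therefore parametrized in two ways: by a Hilbert space of driving functions, and by a Hilbert manifold whose charts come from quasiconformal maps. The purpose of this paper is to show that the two descriptions are real-analytically equivalent, once the derivative of the driving function is read as a half-density.

The comparison was begun by Sung and Wang \cite[Thms.\,1.1 and 1.4]{SW}. They computed the first variations of the driving function, the capacity and the energy for Beltrami differentials with compact support away from the curve. They asked for the removal of this restriction, and for a description of the geometry of $T_0(1)$ through the driving function. Two recent works address these questions. Han and Jiang \cite{HJ} obtained the first variations of the driving function and the capacity at each fixed time, for every chord and every bounded Beltrami differential. Cai \cite{Cai} showed that the driving function in capacity time is a homeomorphism from $T_0(1)$ onto the Dirichlet space $\dot H^1(\R)$, and that it is Fr\'echet differentiable, with injective differential, as a map into $L^2_{\mathrm{loc}}(\R)$. These differentiability results concern the values of the driving function and do not control its time derivative, which is what the energy measures. In fact, a derivative is lost when one returns to capacity time (see Section~\ref{sec:remarks}).

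\medskip

We fix some notation. A \emph{loop} is a Jordan curve $\g$ through $\infty$, whose finite part is parametrized by an open interval containing $0$. Let $\Omega$ and $\Omega^*$ be the components of $\C\smallsetminus\g$ on its left and on its right. Let $D_t$ be the complement in $\C$ of the part of $\g$ traced up to time $t$, and let $\chi_t:D_t\to\HH$ be a conformal map sending $\g(t)$ to $0$ and $\infty$ to $\infty$. After choosing $\chi_0$, we scale the other maps so that
\begin{equation}\label{eq:def}
 \chi_t\circ\chi_0^{-1}(w)=w-\lambda_t+\frac{2a_t}{w}+O(w^{-2}),\qquad w\to\infty .
\end{equation}
This defines the \emph{driving function} $\lambda$ and the \emph{capacity function} $a$, as in \cite[Sec.\,3.1]{SW}. The loop is \emph{capacity-parametrized} if $a_t=t$, and its Loewner energy is then $I^L(\g)=\frac12\int\dot\lambda_t^2\,\dd t$. If the energy is finite, capacity time runs over all of $\R$ \cite[Lem.\,A.1]{SW}. In any parametrization for which $\lambda$ and $a$ are locally absolutely continuous and $\dot a>0$ almost everywhere, we call
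\[
 q=\dot\lambda/\sqrt{\dot a}
\]
the \emph{driving half-density}. It does not depend on the choice of $\chi_0$, it is unchanged by affine maps of $\C$, and $I^L(\g)=\frac12\norm{q}_{L^2}^2$.

Let $\rho(z)|\dd z|^2$ be the hyperbolic metric of curvature $-1$ on $\Omega\cup\Omega^*$. We write $\cB_\g$ for the Banach space of $\mu\in L^\infty(\C)$ such that
\[
 \norm{\mu}_{2,\g}^2:=\int_{\C\smallsetminus\g}|\mu|^2\rho\,\dd^2z<\infty ,
\]
with norm $\norm\mu_\infty+\norm\mu_{2,\g}$, and $\cB^1_\g$ for its open subset $\{\norm\mu_\infty<1\}$. For $\mu\in\cB_\g^1$, let $\omega^\mu$ be the quasiconformal map with Beltrami coefficient $\mu$ fixing $0,1,\infty$. The driving function, capacity function and half-density of the parametrized loop $\g^\mu=\omega^\mu\circ\g$ are denoted by $\lambda^\mu$, $a^\mu$ and $q^\mu$.

Our first result gives the variation of the driving function in the energy norm.

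\begin{thm}\label{thm:variation}
Let $\g$ be a capacity-parametrized loop of finite energy. For every $\mu\in\cB^1_\g$, the functions $\lambda^\mu$ and $a^\mu$ are locally absolutely continuous, and $\dot a^\mu>0$ almost everywhere. The map
\[
 \cB^1_\g\to L^2(\R),\qquad \mu\mapsto q^\mu=\dot\lambda^\mu/\sqrt{\dot a^\mu},
\]
is real-analytic. For every $\mu\in\cB_\g$,
\begin{equation}\label{eq:variation}
 \frac{\partial q_t^{\eps\mu}}{\partial\eps}\bigg|_{\eps=0}
 =\frac{12}{\pi}\Re\int_{\C\smallsetminus\g}\mu(z)\,\frac{\chi_t'(z)^2}{\chi_t(z)^3}\,\dd^2z ,
\end{equation}
where the integral is the limit in $L^2(\R,\dd t)$ of the integrals over any compact exhaustion of $\C\smallsetminus\g$. The $L^2$ norm of \eqref{eq:variation} is at most $C(1+I^L(\g)^{1/2})\norm\mu_{2,\g}$, with a universal constant $C$.
\end{thm}

The same statement holds for chords (Remark~\ref{rem:chord}). The assertion about $a^\mu$ does not need finite energy: we prove it for every loop of zero area (Proposition~\ref{prop:factor}).

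Let $f:\HH\to\Omega$ and $g:\HH^*\to\Omega^*$ be conformal maps fixing $\infty$, where $\HH^*$ is the lower half-plane. We write $\cN\varphi=\varphi''/\varphi'$ and $\cS\varphi=(\cN\varphi)'-\frac12(\cN\varphi)^2$. Pairing \eqref{eq:variation} with $\dot\lambda$ removes the support condition from \cite[Thm.\,1.4]{SW}.

\begin{cor}\label{cor:energy}
If $\g$ has finite energy, then $\mu\mapsto I^L(\g^\mu)$ is real-analytic on $\cB_\g^1$, and for every $\mu\in\cB_\g$,
\[
 \frac{\dd}{\dd\eps}\bigg|_{\eps=0}I^L(\g^{\eps\mu})
 =-\frac4\pi\Re\left[\int_\Omega\mu\,\cS[f^{-1}]\,\dd^2z+\int_{\Omega^*}\mu\,\cS[g^{-1}]\,\dd^2z\right].
\]
\end{cor}

For $\mu$ supported on one side of the curve, this formula is already a consequence of \cite{TT,W2}.

Our second result is global. A point of $T_0(1)$ is the class $[\mu]$ of a Beltrami coefficient on $\HH$ which is square-integrable for the hyperbolic metric. Extend $\mu$ by zero to $\HH^*$. The loop $x\mapsto\omega^\mu(x)$, $x\in\R$, depends only on $[\mu]$. It is a Weil--Petersson quasicircle, parametrized by the boundary values of the Riemann map of its right side. Let $Q([\mu])$ be its driving half-density in this parametrization.

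\begin{thm}\label{thm:chart}
The map $Q:T_0(1)\to L^2(\R)$ is a real-analytic diffeomorphism onto $L^2(\R)$, and $I^L=\frac12\norm{Q}^2_{L^2}$. For each $E<\infty$ there is $C_E$ such that every tangent vector $v$ at a point of energy at most $E$ satisfies
\begin{equation}\label{eq:bilip}
 C_E^{-1}\norm v_{\mathrm{WP}}\le\norm{\dd Q(v)}_{L^2}\le C(1+E^{1/2})\norm v_{\mathrm{WP}} .
\end{equation}
\end{thm}

Thus the universal Liouville action satisfies a global Morse lemma: it equals $\frac\pi2\norm{Q}^2$ on all of $T_0(1)$. In particular, its positive level sets are real-analytically diffeomorphic to Hilbert spheres. Other real-analytic coordinates on $T_0(1)$ are known, such as the logarithmic derivative of the welding homeomorphism \cite{ST,WM}, but the action is not quadratic in them.

\begin{remark}
Compared with \cite{Cai}, Theorem~\ref{thm:chart} measures the variation of the driving function with one more time derivative and on the whole time axis. It replaces differentiability by analyticity, and injectivity of the differential by invertibility. Theorem~\ref{thm:variation} does not contain the fixed-time formulas of \cite{HJ}, which allow curves and coefficients for which the energy is infinite.
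\end{remark}

The proofs rest on two triangular structures. Hadamard's formula identifies $L^2$ of Loewner time with a space of harmonic functions. We show that a deformation acts in this picture by a time change and a Volterra operator. The latter is a triangular factor of the deformed Dirichlet form, and so it depends analytically on $\mu$ (Section~\ref{sec:capacity}). We then show that the adjoint of \eqref{eq:variation} is an explicit isomorphism plus a triangular operator in the Schatten class $S_4$. This makes $\dd Q$ invertible, with a bound that depends only on the energy (Section~\ref{sec:WP}).

Several of the tools are borrowed. Hadamard's formula for Loewner chains appears in \cite{IK}, and isometries built from it were used for foliations in \cite{HN,VW}. The link between the Weil--Petersson class and Hilbert--Schmidt operators goes back to \cite{TT}; see also \cite{FS}. The triangular factorization is that of Gohberg and Krein \cite{GK}. The dyadic decomposition in Lemma~\ref{lem:B} follows an idea of Christ and Kiselev \cite{CK}.

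\section{Deformation of the capacity parametrization}\label{sec:capacity}

In this section, $\g$ is any loop of zero area, capacity-parametrized by an interval $\T=(T_-,T_+)$. We put $\delta(z)=\operatorname{dist}(z,\g)$ and recall that $\frac14\delta^{-2}\le\rho\le4\delta^{-2}$. All Hilbert spaces are regarded as real.

\subsection{The Hadamard isometry}

Let $\cE$ be the Hilbert space of real functions $u\in H^1_{\mathrm{loc}}(\C)$, modulo constants, for which $\norm u^2=\frac1{2\pi}\int|\nabla u|^2$ is finite. Let $\cE_t$ and $\cE_\infty$ be the closures in $\cE$ of $C_c^\infty(D_t)$ and $C_c^\infty(\C\smallsetminus\g)$. The space $\cH=\cE\ominus\cE_\infty$ consists of the elements that are harmonic off $\g$.

An element of $\cE$ lies in $\cE_t$ if and only if its quasi-continuous representative is constant quasi-everywhere on $\g(T_-,t]$, and similarly for $\cE_\infty$ and $\g$ (apply \cite[Thm.\,9.1.3]{AH} on the sphere). For elements of $\cE_t$ we always take this constant to be $0$. It follows that $\bigcap_t\cE_t=\cE_\infty$. Also, $\bigcup_t\cE_t$ contains $C_c^\infty(\C)$, so it is dense in $\cE$.

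For $z\in\C\smallsetminus\g$ and $\xi\in L^2(\T)$, set
\[
 P_t(z)=-2\Im\frac1{\chi_t(z)}>0,\qquad \alpha_t(z)=\frac{\chi_t'(z)}{\chi_t(z)^2},\qquad A[\xi](z)=\int_\T\xi(t)\,\alpha_t(z)\,\dd t .
\]

\begin{lem}\label{lem:hadamard}
There is a unitary operator $J:L^2(\T)\to\cH$ such that $J\xi=\int\xi(t)P_t\,\dd t$ off $\g$ whenever $\xi$ has compact support. It maps $L^2(s,t)$ onto $\cE_s\ominus\cE_t$, and $L^2(s,T_+)$ onto $\cH\cap\cE_s$. Moreover, $A[\xi]=i\,\partial_zJ\xi$ for all $\xi\in L^2(\T)$, and
\begin{equation}\label{eq:A}
 \int_{\C\smallsetminus\g}|A[\xi]|^2\,\dd^2z=\frac\pi2\norm\xi^2,\qquad \int_\T|\alpha_t(z)|^2\,\dd t\le\delta(z)^{-2}.
\end{equation}
\end{lem}

\begin{proof}
The Green's function of $D_t$ is $G_t(z,w)=\log|\chi_t(z)-\overline{\chi_t(w)}|-\log|\chi_t(z)-\chi_t(w)|$. The Loewner equation $\partial_t(\chi_t+\lambda_t)=2/\chi_t$ gives Hadamard's formula
\[
 \partial_tG_t(z,w)=-P_t(z)P_t(w).
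\]
For a real $\varphi\in C_c^\infty(\C\smallsetminus\g)$, let $u_t=\int G_t(\cdot,w)\varphi(w)\,\dd^2w\in\cE_t$ and $p(t)=\int P_t\varphi\,\dd^2w$. Then $\langle u_t,v\rangle=\int v\varphi$ for all $v\in\cE_t$. Hence, for $s<t$, the function $u_t$ is the orthogonal projection of $u_s$ onto $\cE_t$, and
\[
 u_s-u_t=\int_s^tp(r)P_r\,\dd r\in\cE_s\ominus\cE_t .
\]
If $\tilde u$ and $\tilde p$ come from a second test function $\tilde\varphi$, then
\[
 \langle u_s-u_t,\tilde u_s-\tilde u_t\rangle=\int(u_s-u_t)\tilde\varphi\,\dd^2z=\int_s^tp\tilde p\,\dd r .
\]
Increments over disjoint time intervals are orthogonal. So $\one_{(s,t)}p\mapsto u_s-u_t$ extends to a linear isometry on the span of these functions. This span is dense in $L^2(\T)$, because $p$ is continuous and positive when $\varphi\ge0$ is not identically zero. We obtain an isometry $J$, which is given by the stated integral and maps $L^2(s,t)$ into $\cE_s\ominus\cE_t$.

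Suppose that $v\in\cE_s\ominus\cE_t$ is orthogonal to $JL^2(s,t)$. Then $\int v\varphi=\langle v,u_s-u_t\rangle=0$ for all $\varphi$, so $v=0$ because $\g$ has zero area. Letting $t\to T_+$ and then $s\to T_-$ gives the other statements on the range of $J$.

For compactly supported $\xi$, differentiation gives $A[\xi]=i\,\partial_zJ\xi$. Thus $|\nabla J\xi|=2|A[\xi]|$, which is the first identity in \eqref{eq:A}. The mean value inequality on the disk of radius $\delta(z)$ about $z$ gives $|A[\xi](z)|^2\le\norm\xi^2/(2\delta(z)^2)$. Applying this to the real and imaginary parts of $\alpha_t(z)$ proves the inequality in \eqref{eq:A}. The identities extend to all $\xi$ by continuity.
\end{proof}

\subsection{Variation of the Hadamard isometry}

Fix $\mu\in\cB_\g^1$. The loop $\g^\mu$ also has zero area, and we mark its objects by a superscript $\mu$. Thus $\cE^\mu_t$ is the closure of $C_c^\infty(\omega^\mu(D_t))$, and $J^\mu$ is defined on $L^2(a^\mu(\T))$. The map $u\mapsto u\circ(\omega^\mu)^{-1}$ is an isomorphism of $\cE$ which takes $\cE_t$ onto $\cE_t^\mu$ and $\cE_\infty$ onto $\cE^\mu_\infty$. Following it by the orthogonal projection onto $\cH^\mu$, we get an isomorphism
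\[
 C_\mu:\cH\to\cH^\mu,\qquad C_\mu(\cH\cap\cE_t)=\cH^\mu\cap\cE_t^\mu .
\]
We call an operator on $L^2(\T)$ \emph{triangular} if it leaves every $L^2(t,T_+)$ invariant. Let $\cV$ be the Hilbert space of triangular Hilbert--Schmidt operators. The facts we need about $\cV$ are proved in Appendix~\ref{app}. The goal of this subsection is the following.

\begin{prop}\label{prop:factor}
For every $\mu\in\cB^1_\g$, the function $a^\mu$ and its inverse are locally absolutely continuous. Let $U_\mu:L^2(a^\mu(\T))\to L^2(\T)$ be the unitary operator $U_\mu\xi=(\xi\circ a^\mu)\sqrt{\dot a^\mu}$. Then
\begin{equation}\label{eq:factor}
 U_\mu(J^\mu)^{-1}C_\mu J=\Id+K_\mu ,
\end{equation}
where $\mu\mapsto K_\mu$ is a real-analytic map from $\cB^1_\g$ to $\cV$.
\end{prop}

We first treat the Dirichlet form.

\begin{lem}\label{lem:HS}
The operator $C_\mu^*C_\mu-\Id$ is Hilbert--Schmidt, and it is a real-analytic function of $\mu\in\cB_\g^1$ in the Hilbert--Schmidt norm.
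\end{lem}

\begin{proof}
A change of variables gives $\norm{u\circ(\omega^\mu)^{-1}}^2=\frac1{2\pi}\int\langle(\Id+b)\nabla u,\nabla u\rangle$, where
\[
 b=\frac{2}{1-|\mu|^2}\begin{pmatrix}|\mu|^2-\Re\mu&-\Im\mu\\-\Im\mu&|\mu|^2+\Re\mu\end{pmatrix}.
\]
The matrix $\Id+b$ is uniformly positive definite, and $\mu\mapsto b$ is real-analytic with values in $L^\infty\cap L^2(\rho\,\dd^2z)$. We use the gradient to regard $\cE$ as a closed subspace of $L^2(\C,\dd^2z/2\pi;\R^2)$, on which $b$ acts by multiplication. Let $\Pi$ and $\Pi_\infty$ be the orthogonal projections onto $\cH$ and $\cE_\infty$. By Lemma~\ref{lem:hadamard}, an orthonormal basis $(e_n)$ of $\cH$ satisfies $\sum_n|\nabla e_n(z)|^2=4\int|\alpha_t(z)|^2\dd t\le4\delta(z)^{-2}$. Therefore
\[
 \norm{b\Pi}_{S_2}^2\le\frac2\pi\int|b|^2\delta^{-2}\,\dd^2z ,
\]
and $b\Pi$ is real-analytic in $\mu$ as a Hilbert--Schmidt operator.

For $u\in\cH$, the number $\norm{C_\mu u}^2$ is the minimum of $\langle(\Id+b)(u+v),u+v\rangle$ over $v\in\cE_\infty$. Computing this minimum, we find
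\[
 C_\mu^*C_\mu-\Id=\Pi b\Pi-(b\Pi)^*\,\Pi_\infty\big(\Id+\Pi_\infty b\Pi_\infty\big)^{-1}\Pi_\infty\,(b\Pi).
\]
The inverse exists by uniform positivity, and it is real-analytic in operator norm. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Write $a=a^\mu$ and $V=(J^\mu)^{-1}C_\mu J$. This isomorphism maps $L^2(t,T_+)$ onto $L^2(a((t,T_+)))$. By Lemmas~\ref{lem:HS} and \ref{lem:volterra}, there is a unique $K=K_\mu\in\cV$ such that
\[
 V^*V=(\Id+K)^*(\Id+K),
\]
and it is real-analytic in $\mu$. The operator $W=V(\Id+K)^{-1}$ is unitary. Since $\Id+K$ and its inverse are triangular, $W$ also maps $L^2(t,T_+)$ onto $L^2(a((t,T_+)))$.

Consequently $W\one_XW^*=\one_{a(X)}$, as multiplication operators, for $X=(t,T_+)$. Both sides are projection-valued measures in $X$, so the identity holds for all Borel sets. In particular, $X$ is null if and only if $a(X)$ is null. As $a$ is an increasing homeomorphism, both $a$ and $a^{-1}$ are locally absolutely continuous, and $\dot a>0$ almost everywhere. The unitary operator $U_\mu W$ commutes with every $\one_X$. Hence it is multiplication by a function $\sigma$ with values $\pm1$, and $U_\mu V=\sigma(\Id+K)$.

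It remains to prove that $\sigma=1$. Let $X=(t,t+h)$ be relatively compact in $\T$. The function $u=(J\one_X)\circ(\omega^\mu)^{-1}\in\cE_t^\mu$ is nonnegative. Its orthogonal projection onto $\cE^\mu_t\ominus\cE^\mu_{t+h}$ is
\[
 v=J^\mu(\one_{a(X)}V\one_X).
\]
This is the unique element of least norm in $u+\cE_{t+h}^\mu$. Since $v=u\ge0$ quasi-everywhere on $\g^\mu(T_-,t+h]$, the function $|v|$ lies in the same affine space, and it has the same norm. So $v\ge0$.

Fix $z_0\notin\g^\mu$, and let $p(r)=P^\mu_{a(r)}(z_0)$, a positive continuous function. Then
\[
 0\le v(z_0)=\int_X\sigma\,p\sqrt{\dot a}\,\dd r+\int_X\sigma\,(K\one_X)\,p\sqrt{\dot a}\,\dd r .
\]
The last integral is bounded in absolute value by
\[
 \norm{\one_XK\one_X}_{S_2}\,h^{1/2}\,\big(a(t+h)-a(t)\big)^{1/2}\sup_Xp .
\]
This is $o(h)$ as $h\to0$ at every $t$ where $a$ is differentiable. Dividing by $h$ and using Lebesgue's differentiation theorem, we get $\sigma p\sqrt{\dot a}\ge0$ almost everywhere. Thus $\sigma=1$.
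\end{proof}

\section{Deformation of Weil--Petersson quasicircles}\label{sec:WP}

Let $\g_0(t)=t$ be the real line. It is capacity-parametrized, with $\chi_t(z)=2i\sqrt{z-t}$ (principal branch) and $\lambda=0$. An element of $\cB^1_{\g_0}$ is a pair $(\mu_+,\mu_-)$ of hyperbolically square-integrable Beltrami coefficients on $\HH$ and $\HH^*$. For a component $\Omega$ of the complement of a loop, let $\cA(\Omega)$ be the Hilbert space of holomorphic functions $\phi$ with $\norm\phi^2=\int_\Omega|\phi|^2\rho^{-1}\dd^2z<\infty$. We use the following known results.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item\label{F1} A loop has finite energy if and only if it is a Weil--Petersson quasicircle \cite{W2}. Loops of energy at most $E$ are quasicircles with a constant depending only on $E$ \cite[Sec.\,2.2]{RW}.

\item\label{F2} For $\mu\in\cB^1_{\g_0}$, the embedding $\Gamma=\omega^\mu|_\R$ depends only on $([\mu_+],[\mu_-])\in T_0(1)\times T_0(1)$, and its image is a Weil--Petersson quasicircle. It is locally absolutely continuous, and $\log\Gamma'$ is a holomorphic function of $([\mu_+],[\mu_-])$ with values in the homogeneous space $\dot H^{1/2}(\R)$. We have $\Gamma=f\circ h$, where $h$ and $h^{-1}$ are locally absolutely continuous homeomorphisms of $\R$, and $\log\Gamma'=(\log f')\circ h+\log h'$. Also $\cN f\in L^2(\HH)$ and $\cN g\in L^2(\HH^*)$. See \cite[Thm.\,1.1 and Sec.\,3]{WM}.

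\item\label{F3} Up to an affine map, each Weil--Petersson quasicircle through $\infty$ is the image of such an embedding. The representatives $\mu_\pm$ can be chosen so that $G=\omega^\mu$ is bi-Lipschitz for the hyperbolic metrics from $\HH$ to $\Omega$ and from $\HH^*$ to $\Omega^*$ \cite{Cui,WM}.

\item\label{F4} The projection $\mu_+\mapsto[\mu_+]$ is holomorphic and has local holomorphic sections. Let $G$ be as in \ref{F3}, and let $\nu\in L^\infty\cap L^2(\Omega,\rho\,\dd^2z)$. The class of the Beltrami coefficient of $\omega^{\eps\nu}\circ G|_\HH$ has a velocity $v_\nu$ at $\eps=0$, and every tangent vector at $[\mu_+]$ is of this form. The pairing $(v_\nu,\phi)\mapsto\Re\int_\Omega\nu\phi\,\dd^2z$ identifies the tangent space with the dual of $\cA(\Omega)$, and $\norm{v_\nu}_{\mathrm{WP}}$ is the dual norm. See \cite{TT,Shen}. The space $T_0(1)$ is connected, and it is complete for this metric \cite{Cui}.
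\end{enumerate}

\subsection{Analyticity of the driving half-density}

Let $\g$ be a capacity-parametrized loop of finite energy, and put $N_t=\cN[\chi_t^2]$ and $N=A[\dot\lambda]$. The first lemma is a form of the relation between the driving function and the conformal maps found in \cite{W2}.

\begin{lem}\label{lem:angle}
We have $N_t=A[\dot\lambda\one_{(-\infty,t)}]$. Moreover, $N=\cN[f^{-1}]$ on $\Omega$ and $N=\cN[g^{-1}]$ on $\Omega^*$. In particular, $(J\dot\lambda)\circ f=-2\arg f'$ up to an additive constant.
\end{lem}

\begin{proof}
From $\partial_t\chi_t=2/\chi_t-\dot\lambda_t$ we get $\partial_t\log(\chi_t\chi_t')=-\dot\lambda_t/\chi_t$, and hence $\partial_tN_t=\dot\lambda_t\alpha_t$. The map $\chi_t^2$ is univalent on $D_t$, so $|N_t(z)|\le4/\operatorname{dist}(z,\partial D_t)\to0$ as $t\to-\infty$. This proves the first claim. It also shows, by \eqref{eq:A}, that $N_t\to N$ locally uniformly as $t\to+\infty$.

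By \cite[Lem.\,3.11]{SW}, $\cS[\chi_t^2]\to\cS[f^{-1}]$ locally uniformly on $\Omega$. Therefore $N=\cN[m\circ f^{-1}]$ for a M\"obius map $m$. Both $N$ and $\cN[f^{-1}]$ lie in $L^2(\Omega)$, by \eqref{eq:A} and \ref{F2}. The chain rule then gives $\cN m\in L^2(\HH)$, which forces $m$ to be affine. The same argument applies on $\Omega^*$. The last claim follows from $N=i\,\partial_zJ\dot\lambda$.
\end{proof}

We now take the line $\g_0$ as the base curve, and write $J_0$ for its Hadamard isometry. For $\mu\in\cB_{\g_0}^1$, let $\theta_\mu$ be the harmonic extension of $\Im\log\Gamma'$ to both half-planes, where $\Gamma=\omega^\mu|_\R$. By \ref{F2}, $\theta_\mu$ is an element of $\cH$ which depends real-analytically on $\mu$.

\begin{prop}\label{prop:analytic}
For $\mu\in\cB^1_{\g_0}$, the loop $\Gamma=\omega^\mu|_\R$ has a driving half-density, given by
\begin{equation}\label{eq:Q}
 \widehat Q(\mu)=-2\,(\Id+K_\mu)\,J_0^{-1}\theta_\mu .
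\end{equation}
The map $\widehat Q$ is real-analytic, and it descends to a real-analytic map $T_0(1)\times T_0(1)\to L^2(\R)$.
\end{prop}

\begin{proof}
The loop $\Gamma$ has finite energy by \ref{F1} and \ref{F2}. Let $\xi\in L^2(\R)$ be the derivative of its driving function in capacity time. By Proposition~\ref{prop:factor}, $\lambda^\mu$ is locally absolutely continuous and the half-density of $\Gamma$ is $U_\mu\xi$.

Let $u=J^\mu\xi$. On $\HH$, Lemma~\ref{lem:angle} gives $u\circ\omega^\mu=-2(\arg f')\circ(f^{-1}\circ\omega^\mu)$. Here $f^{-1}\circ\omega^\mu$ is a quasiconformal self-map of $\HH$ with boundary values $h$. So the trace of $u\circ\omega^\mu$ on $\R$ is $-2(\arg f')\circ h$. Indeed, traces commute with this composition for functions continuous up to the boundary, and such functions are dense; the limit can be taken almost everywhere because $h^{-1}$ preserves null sets. By \ref{F2}, this trace equals $-2\Im\log\Gamma'$ modulo constants. Hence $u\circ\omega^\mu+2\theta_\mu\in\cE_\infty$, which means that $u=-2C_\mu\theta_\mu$. Now \eqref{eq:factor} gives \eqref{eq:Q}.

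Both $K_\mu$ and $\theta_\mu$ are real-analytic in $\mu$, and therefore so is $\widehat Q$. The half-density depends only on $\Gamma$, so the last claim follows from \ref{F2} and the local sections in \ref{F4}.
\end{proof}

\subsection{The quadratic differentials of the Loewner chain}

We return to a capacity-parametrized loop $\g$ of finite energy. For $\xi\in L^2(\R)$, define
\[
 \Phi[\xi](z)=\int_\R\xi(t)\,\frac{\chi_t'(z)^2}{\chi_t(z)^3}\,\dd t,\qquad z\in\C\smallsetminus\g .
\]
Since $|\chi_t'/\chi_t|\le|\chi_t'|/\Im\chi_t\le2/\delta$, the integral converges absolutely and locally uniformly by \eqref{eq:A}. We state the results of this subsection for $\Omega$. They hold for $\Omega^*$ with the same proofs.

\begin{prop}\label{prop:iso}
Suppose that $I^L(\g)\le E$. Then $\xi\mapsto\Phi[\xi]|_\Omega$ is an isomorphism from $L^2(\R)$ onto $\cA(\Omega)$. Its norm is at most $C(1+E^{1/2})$, and the norm of its inverse is bounded in terms of $E$ alone.
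\end{prop}

Using $N_t=\chi_t''/\chi_t'+\chi_t'/\chi_t$, one checks that $\alpha_t'-N_t\alpha_t=-3\chi_t'^2/\chi_t^3$. With Lemma~\ref{lem:angle}, this gives
\begin{equation}\label{eq:split}
 -3\Phi[\xi]=D\xi+B\xi ,
\end{equation}
where
\[
 D\xi=A[\xi]'-N A[\xi],\qquad B\xi=\iint_{r<s}\xi(r)\alpha_r\,\dot\lambda_s\alpha_s\,\dd r\,\dd s .
\]
Let $I_t=f^{-1}(\g(-\infty,t))$, an open half-line in $\R$. We say that a holomorphic function on $\HH$ is \emph{real on $I_t$} if it extends holomorphically across $I_t$ and takes real values there.

\begin{lem}\label{lem:D}
The map $D:L^2(\R)\to\cA(\Omega)$ is an isomorphism, with $\norm D\le1$ and $\norm{D^{-1}}$ bounded in terms of $E$. For $\xi\in L^2(\R)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\xi\in L^2(t,\infty)$;
\item $(A[\xi]\circ f)f'$ is real on $I_t$;
\item $(D\xi\circ f)f'^2$ is real on $I_t$.
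\end{enumerate}
\end{lem}

\begin{proof}
Put $\beta=(A[\xi]\circ f)f'$. By Lemma~\ref{lem:angle}, $(D\xi\circ f)f'^2=\beta'$. The Paley--Wiener representation $\beta(w)=\int_0^\infty\hat\beta(k)e^{ikw}\dd k$ shows that differentiation maps the Bergman space of $\HH$ onto $\cA(\HH)$, with $\int_\HH|\beta'|^2(\Im w)^2\,\dd^2w=\frac12\int_\HH|\beta|^2\,\dd^2w$. Hence
\[
 \norm{D\xi}^2=\frac18\int_\Omega|\nabla J\xi|^2\,\dd^2z\le\frac\pi4\norm\xi^2 .
\]

By \ref{F1}, there is a quasiconformal reflection in $\g$ whose maximal dilatation $L$ is bounded in terms of $E$. Let $v$ be a harmonic function of finite Dirichlet energy on $\Omega$. Extend it by this reflection and project the result onto $\cH$. We obtain an element of $\cH$ which equals $v$ on $\Omega$ and has total energy at most $(1+L)\int_\Omega|\nabla v|^2$. This extension is unique, since an element of $\cH$ that is constant on $\Omega$ lies in $\cE_\infty$. As $J$ is unitary, $D$ is an isomorphism with the stated bounds.

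By Lemma~\ref{lem:hadamard}, (i) holds if and only if $J\xi\in\cE_t$, that is, if and only if the trace of $(J\xi)\circ f$ is constant on $I_t$. This function is the imaginary part of a primitive of $2\beta$. So (i) and (ii) are equivalent by Schwarz reflection. Clearly (ii) implies (iii). If (iii) holds, then $\beta$ extends across $I_t$, and $\Im\beta$ equals a constant $c$ there. The trace of $(J\xi)\circ f$ is then $2cx+c'$ on the half-line $I_t$. It belongs to $\dot H^{1/2}(\R)$, so $c=0$.
\end{proof}

\begin{lem}\label{lem:B}
The operator $B:L^2(\R)\to\cA(\Omega)$ belongs to the Schatten class $S_4$, with $\norm B_{S_4}\le C\norm{\dot\lambda}$. Moreover, $D^{-1}B$ is triangular.
\end{lem}

\begin{proof}
We may assume that $\ell=\norm{\dot\lambda}>0$. Let $m(t)=\ell^{-2}\int_{-\infty}^t\dot\lambda^2$. For $n\ge1$ and $0\le j<2^{n-1}$, define the intervals
\[
 X_{n,j}=m^{-1}\big([2j\,2^{-n},(2j+1)2^{-n})\big),\qquad Y_{n,j}=m^{-1}\big([(2j+1)2^{-n},(2j+2)2^{-n})\big).
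\]
The rectangles $X_{n,j}\times Y_{n,j}$ partition the set $\{(r,s):m(r)<m(s)<1\}$. This set is contained in $\{r<s\}$, and $\dot\lambda_s=0$ at almost every point $(r,s)$ of the difference. Since the double integral defining $B\xi$ converges absolutely, we have pointwise
\[
 B\xi=\sum_{n\ge1}B_n\xi,\qquad B_n\xi=\sum_jA[\xi\one_{X_{n,j}}]\,A[\dot\lambda\one_{Y_{n,j}}].
\]

For fixed $n$, the intervals $Y_{n,j}$ are disjoint, and $\int_{Y_{n,j}}\dot\lambda^2=2^{-n}\ell^2$. The Cauchy--Schwarz inequality and \eqref{eq:A} give
\[
 \sum_j|A[\dot\lambda\one_{Y_{n,j}}]|^2\le2^{-n}\ell^2\sum_j\int_{Y_{n,j}}|\alpha_s|^2\,\dd s\le2^{-n}\ell^2\delta^{-2}.
\]
Using $\rho^{-1}\le4\delta^2$ and \eqref{eq:A} again, we obtain
\[
 \norm{B_n\xi}^2\le4\cdot2^{-n}\ell^2\sum_j\int_\Omega|A[\xi\one_{X_{n,j}}]|^2\,\dd^2z\le2\pi\,2^{-n}\ell^2\norm\xi^2 .
\]
The kernel of $B_n$ is $\alpha_r(z)A[\dot\lambda\one_{Y_{n,j}}](z)$ for $r\in X_{n,j}$, and it vanishes for other $r$. Hence
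\[
 \norm{B_n}_{S_2}^2=\sum_j\int_\Omega|A[\dot\lambda\one_{Y_{n,j}}]|^2\Big(\int_{X_{n,j}}|\alpha_r|^2\,\dd r\Big)\rho^{-1}\,\dd^2z\le2\pi\ell^2 .
\]
It follows that $\norm{B_n}_{S_4}\le(\norm{B_n}\,\norm{B_n}_{S_2})^{1/2}\le\sqrt{2\pi}\,\ell\,2^{-n/4}$. So $\sum B_n$ converges in $S_4$, with the claimed bound.

Now let $\xi\in L^2(t,\infty)$. If $\xi\one_{X_{n,j}}\ne0$, then $Y_{n,j}\subset(t,\infty)$. By Lemma~\ref{lem:D}, both factors of the corresponding term of $B_n\xi$ pull back by $f$ to one-forms that are real on $I_t$. Their product therefore pulls back to a quadratic differential that is real on $I_t$. By Lemma~\ref{lem:D} again, $B_n\xi\in DL^2(t,\infty)$. This subspace is closed, so it contains $B\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
The upper bound follows from \eqref{eq:split} and the two lemmas. Put $Z=D^{-1}B$, so that $-3\Phi=D(\Id+Z)$. The operator $Z$ is triangular, and $\norm Z_{S_4}$ is bounded in terms of $E$. Thus $Z^2\in\cV$, with $\norm{Z^2}_{S_2}\le\norm Z_{S_4}^2$. By Lemma~\ref{lem:volterra}, $\Id+Z$ has the inverse $(\Id-Z)(\Id-Z^2)^{-1}$, whose norm is at most $\sqrt2\,(1+\norm Z)\exp(\norm Z_{S_4}^4)$.
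\end{proof}

\subsection{Variation of the driving half-density and of the energy}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
After an affine map, we may write $\g$ as the image of $\R$ under a map $G=\omega^{\mu_0}$ as in \ref{F3}. Let $\tau$ be the time change with $G|_\R=\g\circ\tau$. By Proposition~\ref{prop:factor}, $\tau$ and $\tau^{-1}$ are locally absolutely continuous. Let $U\xi=(\xi\circ\tau)\sqrt{\tau'}$, a unitary operator on $L^2(\R)$.

For $\mu\in\cB^1_\g$, the Beltrami coefficient of $\omega^\mu\circ G$ is
\[
 G^*\mu=\frac{\mu_0+\tilde\mu}{1+\overline{\mu_0}\,\tilde\mu},\qquad\tilde\mu=(\mu\circ G)\,\frac{\overline{\partial G}}{\partial G}.
\]
Since $G$ is hyperbolically bi-Lipschitz, $\mu\mapsto G^*\mu$ is a holomorphic map from $\cB^1_\g$ to $\cB^1_{\g_0}$. The loop $\omega^\mu\circ G|_\R$ equals $\g^\mu\circ\tau$. Proposition~\ref{prop:analytic} therefore shows that $\g^\mu$ has a driving half-density, and that
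\begin{equation}\label{eq:transport}
 q^\mu=U^{-1}\widehat Q(G^*\mu).
\end{equation}
This proves analyticity. Let $\Lambda:\cB_\g\to L^2(\R)$ be the derivative of $q^\mu$ at $\mu=0$. Because $\widehat Q$ descends to $T_0(1)\times T_0(1)$, \ref{F4} shows that $\Lambda$ is continuous for the norm $\norm\cdot_{2,\g}$ alone.

Suppose first that $\mu$ has compact support in $\C\smallsetminus\g$. In this case the calculation is essentially that of \cite[Prop.\,2.3]{SW}. The map $\psi_t=\chi_t^{\eps\mu}\circ\omega^{\eps\mu}\circ\chi_t^{-1}$ is a quasiconformal self-map of $\HH$ fixing $0$ and $\infty$. Its coefficient is $\eps\nu_t$, where $\nu_t\circ\chi_t=\mu\,\chi_t'/\overline{\chi_t'}$. It is conformal near $\R$ and near $\chi_t(\g(t,\infty))$. The formulas for the conformal image of a Loewner chain \cite[Sec.\,5]{LSW} give
\[
 \dot a_t^{\eps\mu}=\psi_t'(0)^2,\qquad\dot\lambda_t^{\eps\mu}=\psi_t'(0)\dot\lambda_t-3\psi_t''(0)
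\]
for almost every $t$. Hence $q_t^{\eps\mu}=\dot\lambda_t-3\,\cN\psi_t(0)$. For each $t$, the Ahlfors--Bers formula \cite{AB}, applied to the reflected coefficient, gives
\[
 \frac{\partial}{\partial\eps}\bigg|_{\eps=0}\cN\psi_t(0)=-\frac4\pi\Re\int_\HH\frac{\nu_t(w)}{w^3}\,\dd^2w=-\frac4\pi\Re\int_{\C\smallsetminus\g}\mu\,\frac{\chi_t'^2}{\chi_t^3}\,\dd^2z .
\]
The difference quotients of $q^{\eps\mu}$ converge in $L^2$ to $\Lambda\mu$, so they converge almost everywhere along a subsequence. This proves \eqref{eq:variation} for such $\mu$.

For general $\mu\in\cB_\g$, the truncations of $\mu$ along a compact exhaustion converge to $\mu$ in $\norm\cdot_{2,\g}$. This gives \eqref{eq:variation}. By Fubini's theorem for the truncations and Proposition~\ref{prop:iso}, it also gives
\begin{equation}\label{eq:dual}
 \langle\Lambda\mu,\xi\rangle=\frac{12}\pi\Re\int_{\C\smallsetminus\g}\mu\,\Phi[\xi]\,\dd^2z,\qquad\xi\in L^2(\R).
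\end{equation}
The norm bound follows from Proposition~\ref{prop:iso}, applied on $\Omega$ and on $\Omega^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
The function $I^L(\g^\mu)=\frac12\norm{q^\mu}^2$ is real-analytic, and its derivative at $0$ is $\langle\Lambda\mu,\dot\lambda\rangle$. We have $D\dot\lambda=N'-N^2$ and, by symmetry of the double integral, $B\dot\lambda=\frac12N^2$. So $-3\Phi[\dot\lambda]=N'-\frac12N^2$. By Lemma~\ref{lem:angle}, this equals $\cS[f^{-1}]$ on $\Omega$ and $\cS[g^{-1}]$ on $\Omega^*$. We conclude by \eqref{eq:dual}.
\end{proof}

\begin{remark}\label{rem:chord}
Let $\eta$ be a chord of finite energy in $(\HH;0,\infty)$, with Loewner chain $g_t$. Let $\nu\in L^\infty(\HH)$ be square-integrable for the hyperbolic metric of $\HH\smallsetminus\eta$. Consider the loop $\R_+\cup\eta^2$ with $\chi_0(z)=\sqrt z\in\HH$, and let $\mu$ be the push-forward of $\nu$ by $z\mapsto z^2$. For $\norm\nu_\infty<1$, the map $\chi_0^\mu\circ\omega^\mu\circ\chi_0^{-1}$ is a self-map of $\HH$ with coefficient $\nu$ which fixes $0$ and $\infty$. Restricting Theorem~\ref{thm:variation} to $t>0$, we see that the half-density of the deformed chord is real-analytic in $\nu$ with values in $L^2(\R_+)$. Its first variation is $\frac{12}\pi\Re\int_\HH\nu\,g_t'^2(g_t-\lambda_t)^{-3}\,\dd^2z$, in the same sense as in \eqref{eq:variation}.
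\end{remark}

\subsection{The global chart}

\begin{proof}[Proof of Theorem~\ref{thm:chart}]
We have $Q([\mu_+])=\widehat Q(\mu_+,0)$. So $Q$ is real-analytic by Proposition~\ref{prop:analytic}, and $I^L=\frac12\norm Q^2$.

Fix a point $[\mu_+]$ of energy at most $E$. Choose its representative so that $G=\omega^{(\mu_+,0)}$ is as in \ref{F3}, and let $\g$ be the loop $G(\R)$ in capacity parametrization. If $\nu\in\cB_\g$ vanishes on $\Omega^*$, then $G^*(\eps\nu)$ vanishes on $\HH^*$. Hence \eqref{eq:transport} and \eqref{eq:dual} give
\[
 \langle\dd Q(v_\nu),U\xi\rangle=\frac{12}\pi\Re\int_\Omega\nu\,\Phi[\xi]\,\dd^2z .
\]
By \ref{F4}, this says that the adjoint of $\dd Q$ is
\begin{equation}\label{eq:adjoint}
 (\dd Q)^*:L^2(\R)\to\cA(\Omega),\qquad\xi\mapsto\frac{12}\pi\,\Phi[U^{-1}\xi]\big|_\Omega .
\end{equation}
Proposition~\ref{prop:iso} shows that $\dd Q$ is invertible and satisfies \eqref{eq:bilip}. By the inverse function theorem, $Q$ is a local real-analytic diffeomorphism.

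We finish with the path-lifting argument of Hadamard and L\'evy. The origin $o\in T_0(1)$ corresponds to the line, so $Q(o)=0$. For $y\in L^2(\R)$, consider the differential equation
\[
 x'(s)=(\dd Q_{x(s)})^{-1}y,\qquad x(0)=o .
\]
Its solution satisfies $Q(x(s))=sy$. For $s\le1$, the point $x(s)$ thus has energy at most $E=\frac12\norm y^2$, and $\norm{x'(s)}_{\mathrm{WP}}\le C_E\norm y$. Since $T_0(1)$ is complete, the solution exists on $[0,1]$. The endpoint $\Psi(y)=x(1)$ depends continuously on the parameter $y$, and $Q\circ\Psi=\Id$.

The set on which $\Psi\circ Q$ is the identity contains $o$ and is closed. It is also open, because $Q$ is locally injective and $Q\circ\Psi\circ Q=Q$. As $T_0(1)$ is connected, $\Psi$ is the inverse of $Q$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

Theorem~\ref{thm:chart} transports the K\"ahler structure of $T_0(1)$ to $L^2(\R)$. By \eqref{eq:adjoint}, the Weil--Petersson norm of a covector $\xi$ is $\frac{12}\pi\norm{\Phi[U^{-1}\xi]}_{\cA(\Omega)}$. The complex structure acts on covectors as $U\Phi^{-1}i\,\Phi U^{-1}$, where $\Phi$ is restricted to $\Omega$. Dual formulas of this kind were first given by Cai \cite[Thm.\,1.2]{Cai}, on a space of variations that depends on the curve and is defined through the dual norm itself. In the chart $Q$, this space is $L^2(\R)$ at every point. The metric is real-analytic, and it is uniformly equivalent to the flat metric on bounded sets.

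Capacity time cannot be used in place of the half-density. Write $\lambda^{(1)}$ and $a^{(1)}$ for the first variations of $\lambda^{\eps\mu}$ and $a^{\eps\mu}$. The first variation of the driving function at fixed capacity is $\lambda^{(1)}-\dot\lambda\,a^{(1)}$ \cite[Thm.\,1.1]{Cai}. For $\mu$ compactly supported away from the curve, the formulas of \cite{SW} show that $\lambda^{(1)}\in H^1_{\mathrm{loc}}$ and $a^{(1)}\in C^1$. On an interval where $a^{(1)}$ does not vanish, the variation is therefore locally in $H^1$ only if $\dot\lambda$ is, and finite energy does not imply this.

We have not treated the driving function of a curve of infinite energy. Proposition~\ref{prop:factor} holds for every loop of zero area, and so it applies to simple SLE curves. However, Lemma~\ref{lem:B} uses $\dot\lambda\in L^2$, and we do not know whether $\Phi$ is bounded from $L^2$ to $\cA(\Omega)$ for general curves. It would also be interesting to find a stochastic version of \eqref{eq:Q}, and to compare it with the quasi-invariance of SLE weldings proved in \cite{FS}. Finally, we do not have an explicit expression for the group law of $T_0(1)$ in the chart $Q$.

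\appendix
\section{Triangular Hilbert--Schmidt operators}\label{app}

A Hilbert--Schmidt operator on $L^2(\T)$ is triangular if and only if its kernel $k(t,s)$ vanishes for almost every $t<s$. The following lemma is classical; see \cite{GK} for the factorization. We include a proof because we need the analytic dependence.

\begin{lem}\label{lem:volterra}
For every $K\in\cV$, the operator $\Id+K$ is invertible, $(\Id+K)^{-1}-\Id\in\cV$, and
\[
 \norm{(\Id+K)^{-1}}\le\sqrt2\,\exp\big(\norm K_{S_2}^2\big).
\]
The map $F(K)=(\Id+K)^*(\Id+K)-\Id$ is a real-analytic diffeomorphism from $\cV$ onto the open set of self-adjoint Hilbert--Schmidt operators $R$ for which $\Id+R$ is positive and invertible.
\end{lem}

\begin{proof}
Put $\kappa(t)=\int|k(t,s)|^2\,\dd s$. Then $|K\xi(t)|^2\le\kappa(t)\int_{T_-}^t|\xi|^2$. By induction,
\[
 \int_{T_-}^t|K^n\xi|^2\le\frac{\norm\xi^2}{n!}\Big(\int_{T_-}^t\kappa\Big)^n .
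\]
Thus $\norm{K^n}\le\norm K_{S_2}^n/\sqrt{n!}$. The Neumann series and the Cauchy--Schwarz inequality give the first assertions. We also see that $K$ has spectral radius $0$.

The map $F$ is polynomial. Its derivative at $K$ in the direction $\dot K\in\cV$ is
\[
 (\Id+K)^*(Y+Y^*)(\Id+K),\qquad Y=\dot K(\Id+K)^{-1}\in\cV .
\]
The map $Y\mapsto Y+Y^*$ is $\sqrt2$ times an isometry from $\cV$ onto the self-adjoint Hilbert--Schmidt operators. So $F$ is a local real-analytic diffeomorphism.

If $F(K)=F(\tilde K)$, then $(\Id+\tilde K)(\Id+K)^{-1}$ is a unitary operator of the form $\Id+M$ with $M\in\cV$. The operator $M$ is normal and has spectral radius $0$. Hence $M=0$, and $F$ is injective.

For surjectivity, lift the segment $s\mapsto sR$ to a path $K_s$ with $K_0=0$. Along this path, $\norm{\Id+K_s}^2=\norm{\Id+sR}$ and $\norm{(\Id+K_s)^{-1}}^2=\norm{(\Id+sR)^{-1}}$. Both are bounded for $s\in[0,1]$. The formula for the derivative of $F$ then shows that $\norm{\dot K_s}_{S_2}$ is bounded, so the lift continues up to $s=1$.
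\end{proof}

\end{document}
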